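\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz,tcolorbox}
\usetikzlibrary{automata}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{question}{Question}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\low}{\mathsf{low}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXPTIME}{\mathsf{EXPTIME}}

\title{Resolving Nondeterminism with Positive Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
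\maketitle

\begin{abstract}
A resolver builds a run of a nondeterministic automaton while the input is being read, and it may toss coins to do so. An automaton over finite words is \emph{positively resolvable} if some resolver finds an accepting run, on all accepted words, with a probability that is bounded away from zero. Paul, Purser, Schewe, Tang, Totzke, and Yen proved this property decidable for memoryless resolvers of unary and of finitely ambiguous automata, and left the general case open.

We show that positive resolvability is undecidable, and $\Sigma^0_2$-complete, for memoryless, finite-memory, and unrestricted resolvers alike. No algorithm can even separate the automata on which uniformly random choices guarantee probability $1-\varepsilon$ from those on which no resolver guarantees anything.

We then show that undecidability needs exponential ambiguity. On a polynomially ambiguous automaton, every resolver can be replaced, with arbitrarily small loss, by a single random choice among finitely many deterministic resolvers. Such an automaton is therefore positively resolvable exactly when it is explorable, which is decidable, and its best guarantee can be computed to any precision. For memoryless resolvers, the problem is $\PSPACE$-complete on this class.
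\end{abstract}

\section{Introduction}\label{sec:intro}

Nondeterminism makes automata small, but the right choice of a transition may depend on letters that have not been read yet. This is an obstacle in synthesis and in monitoring, where the input arrives one letter at a time. Several classes of automata limit this dependence on the future. In a \emph{history-deterministic} automaton~\cite{HP06}, a single online strategy finds an accepting run on every accepted word. In an \emph{explorable} automaton~\cite{HK23}, finitely many strategies run side by side, and one of them has to succeed.

Henzinger, Prakash, and Thejaswini~\cite{HPT25} let the strategy, called a \emph{resolver}, toss coins against an adversary who fixes the word beforehand. They work with infinite words and ask for success with probability~$1$. Random resolution of this kind is also a feature of the recent layered automata~\cite{CLW26}. On finite words, probability~$1$ gives nothing beyond history-determinism. Paul, Purser, Schewe, Tang, Totzke, and Yen~\cite{PPS25} ask instead that every accepted word be accepted by the resolver with probability at least $\lambda$. They call an automaton \emph{positively resolvable} if this is possible for some $\lambda>0$.

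\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,every state/.style={minimum size=20pt,inner sep=0pt}]
\node[state] (p) at (0,0) {$p$};
\node[state] (q) at (1.7,0) {$q$};
\node[state,accepting] (f) at (3.4,0) {$f$};
\path[->] (-0.8,0) edge (p)
 (p) edge[loop above] node {$a$} (p)
 (p) edge node[above] {$a$} (q)
 (q) edge node[above] {$b$} (f);
\node at (1.7,-1.6) {(a) Not positively resolvable};
\begin{scope}[xshift=7cm]
\node[state] (p2) at (0,0) {$p$};
\node[state] (q2) at (1.7,0) {$q$};
\node[state,accepting] (f2) at (3.4,0) {$f$};
\path[->] (-0.8,0) edge (p2)
 (p2) edge[loop above] node {$a$} (p2)
 (q2) edge[loop above] node {$a$} (q2)
 (p2) edge node[above] {$a$} (q2)
 (q2) edge node[above] {$c$} (f2)
 (p2) edge[bend right=35] node[below] {$b$} (f2);
\node at (1.7,-1.6) {(b) Positively resolvable with memory};
\end{scope}
\end{tikzpicture}
\caption{Two automata over finite words. Missing transitions lead to a rejecting sink.}
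\label{fig:examples}
\end{figure}

For example, the automaton in Figure~\ref{fig:examples}(a) accepts $a^mb$ only by moving to $q$ on the $m$-th letter. For different $m$ these events are disjoint, so their probabilities tend to $0$ under every resolver. In Figure~\ref{fig:examples}(b), a resolver can toss one fair coin on the first $a$ and stay where it is on each later $a$. This guarantees probability $1/2$. The resolver needs memory: if it leaves $p$ with a fixed probability $x$, then it fails on $ac$ when $x=0$, and its success on $a^mb$ tends to $0$ when $x>0$.

\paragraph*{The open problem}
Paul et al.\ study memoryless resolvers. They show that resolvability with a given threshold $\lambda$ is undecidable, and that it becomes decidable for finitely ambiguous automata. They also show that positive resolvability is decidable for unary automata and $\PSPACE$-complete for finitely ambiguous automata. They leave open whether it is decidable in general.

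For one fixed resolver, the question is whether the nonzero acceptance probabilities of a probabilistic automaton are bounded away from $0$, which is undecidable~\cite{GO10}. In positive resolvability, however, the resolver is free to change the probabilities, to drop transitions, and possibly to use memory. The closest earlier result is due to Fijalkow, Gimbert, Horn, and Oualhadj~\cite{FGHO14}. They show that the value~$1$ problem stays undecidable when one quantifies over all probabilities on a fixed set of transitions, which corresponds to memoryless resolvers that drop nothing.

\paragraph*{Our results}
We settle the problem, and we find where in the hierarchy of ambiguity it becomes undecidable. Table~\ref{table} gives a summary.

In Section~\ref{sec:prob}, we show that \emph{a nondeterministic automaton can force all of its resolvers to do no better than a given probabilistic automaton} (Theorem~\ref{thm:lottery}). The idea comes from Henzinger, Prakash, and Thejaswini. To prove that certain automata have no almost-sure resolver, they let the adversary draw letters at random, which turns every guess of every resolver into a fair coin. They also show that a random adversary is no stronger than one who fixes a word. We use these forced coins to run an arbitrary probabilistic automaton.

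Section~\ref{sec:expl} contains our main technical result: \emph{on polynomially ambiguous automata, a random choice among finitely many deterministic resolvers is as good as unrestricted randomness and memory, up to any $\varepsilon>0$} (Theorem~\ref{thm:teams}).

In Section~\ref{sec:complexity}, we conclude that \emph{positive resolvability is $\Sigma^0_2$-complete} (Theorem~\ref{thm:general}) and that \emph{it is decidable for polynomially ambiguous automata} (Theorem~\ref{thm:poly}), in both cases with or without memory. An automaton that is not polynomially ambiguous is exponentially ambiguous~\cite{WS91}, so no level of ambiguity is left in between.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l||c|c|c|}
\hline
Ambiguity & Finite & Polynomial & Unrestricted\\
\hline\hline
Positive, memoryless & $\PSPACE$-complete~\cite{PPS25} & $\PSPACE$-complete & $\Sigma^0_2$-complete\\
\hline
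Positive, with memory & in $\EXPTIME$ & in $\EXPTIME$ & $\Sigma^0_2$-complete\\
\hline
Best $\lambda$, with memory & approximable & approximable & not approximable\\
\hline
Given $\lambda$, memoryless & decidable~\cite{PPS25} & undecidable & undecidable~\cite{PPS25}\\
\hline
\end{tabular}
\caption{Resolvability problems. Entries without a citation are proved in this paper.}
\label{table}
\end{table}

\section{Automata and resolvers}\label{sec:prelims}

\subsection{Automata}

Distributions are row vectors, and $\|\cdot\|$ is the $\ell_1$-norm. Multiplication by a stochastic matrix does not increase this norm.

\paragraph*{Nondeterministic automata}
An \emph{automaton} $\Ac=(Q,\Sigma,\Delta,q_0,F)$ is a nondeterministic finite automaton with transitions $\Delta\subseteq Q\times\Sigma\times Q$. We write $n=|Q|$, and $\Lc(\Ac)$ for its language. We assume that every state has a transition on every letter, adding a rejecting sink if necessary. For $S\subseteq Q$, the set of states reachable from $S$ on the word $u$ is $S\cdot u$.

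An automaton is \emph{polynomially} (resp.\ \emph{finitely}) \emph{ambiguous} if the number of accepting runs on a word is bounded by a polynomial in its length (resp.\ by a constant). For such automata, we always delete the unreachable states and merge all states that cannot reach $F$ into one sink. This changes none of the optimal values defined below, and it ensures that
\begin{equation}\tag{U}\label{U}
\text{no state has two distinct cycles on the same word.}
\end{equation}
Indeed, such a state is not the sink, so two cycles on $v$ would give $2^m$ accepting runs on words of the form $uv^mu'$.

\paragraph*{Probabilistic automata}
A \emph{probabilistic automaton} $\Pc$ has an initial state, a set of final states, and, for each state and letter, a rational distribution over successor states. We write $\Pc(w)$ for the probability that its run on $w$ ends in a final state, and
\[
\low(\Pc)=\inf\{\Pc(w)\mid \Pc(w)>0\}.
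\]
Throughout, the infimum of an empty set of probabilities is $1$.

\subsection{Resolvers and their values}

A \emph{resolver} $\Rc$ for $\Ac$ maps a finite run and a letter $a$ to a distribution over the $a$-transitions from the last state of that run. On each word $w$, it builds a random run from $q_0$. Let $\Rc(w)$ be the probability that this run ends in $F$. We define
\[
\val(\Rc)=\inf_{w\in\Lc(\Ac)}\Rc(w)
\qquad\text{and}\qquad
\val(\Ac)=\sup_{\Rc}\val(\Rc).
\]
A resolver has \emph{finite memory} if it depends on the run only through its last state and the state of a deterministic finite machine that reads the run. It is \emph{memoryless} if that machine has one state, and \emph{pure} if it only uses the probabilities $0$ and $1$. The \emph{uniform resolver} is the memoryless resolver that gives all available transitions the same probability.

\begin{tcolorbox}
An automaton is \emph{positively resolvable} with a class of resolvers if $\val(\Rc)>0$ for some resolver $\Rc$ in that class.
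\end{tcolorbox}

We consider three classes: memoryless, finite-memory, and unrestricted resolvers.

\paragraph*{Teams}
A \emph{$K$-team} is a list of $K$ pure resolvers, its \emph{members}. Its value is the least fraction of members that accept $w$, over all $w\in\Lc(\Ac)$. Let $\val_K(\Ac)$ be the largest value of a $K$-team. The notion of Hazard and Kuperberg~\cite{HK23} can then be phrased as follows.

\begin{tcolorbox}
An automaton $\Ac$ is \emph{explorable} if $\val_K(\Ac)>0$ for some $K$.
\end{tcolorbox}

The next two lemmas are routine, and are proved in Appendix~\ref{app:prelims}.

\begin{lemma}\label{lem:team}
The number $\val_K(\Ac)$ is computable from $\Ac$ and $K$, and it is the value of a finite-memory resolver. In particular, $\val_K(\Ac)\le\val(\Ac)$.
\end{lemma}

\begin{lemma}\label{lem:compact}
The set of pairs $(\Ac,\lambda)$ with $\lambda$ rational and $\val(\Ac)<\lambda$ is recursively enumerable. Positive resolvability is in $\Sigma^0_2$ for each of the three classes of resolvers.
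\end{lemma}

\section{Comparison with probabilistic automata}\label{sec:prob}

A nondeterministic automaton contains no numbers. We show that it can nevertheless impose prescribed probabilities on its resolvers.

\begin{theorem}\label{thm:lottery}
From a probabilistic automaton $\Pc$, one can compute an automaton $\Ac_\Pc$ such that $\val(\Ac_\Pc)=\low(\Pc)$, and the uniform resolver attains this value. If $\Pc$ uses only the probabilities $0$, $\frac12$, and $1$, and has polynomially many runs of positive probability on each word, then $\Ac_\Pc$ is polynomially ambiguous.
\end{theorem}

Each random step of $\Pc$ is replaced by the sum of two numbers, one chosen by the resolver and one read from the input. Either side can make the sum uniform on its own. This device is the jointly controlled lottery of Aumann, Maschler, and Stearns~\cite{AM95}, which was used to remove random transitions from games in~\cite{CDGH15}.

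\begin{proof}
Let $\Pc$ have states $Q$ and alphabet $\Gamma$. For $q\in Q$ and $a\in\Gamma$, let $d_{q,a}$ be the least common denominator of the probabilities of the $a$-transitions from $q$. Fix a list $t_{q,a}(0),\dots,t_{q,a}(d_{q,a}-1)$ in which a successor of probability $x$ occurs $x\,d_{q,a}$ times. Let $D$ be a common multiple of all $d_{q,a}$.

The automaton $\Ac_\Pc$ has the alphabet $\Gamma\uplus\{0,\dots,D-1\}$, the initial and final states of $\Pc$, and the transitions
\[
q\xrightarrow{\ a\ }(q,a,i)\xrightarrow{\ j\ }t_{q,a}\big((i+j)\bmod d_{q,a}\big)
\qquad(0\le i<d_{q,a},\ 0\le j<D).
\]
Missing transitions lead to a rejecting sink. For $w=a_1\dots a_m$ and $J=j_1\dots j_m$, write $w\otimes J=a_1j_1\dots a_mj_m$. Only words of this form can be accepted.

For each fixed $j$, the map $i\mapsto(i+j)\bmod d_{q,a}$ is a bijection. Hence the uniform resolver accepts $w\otimes J$ with probability exactly $\Pc(w)$, and
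\[
\Lc(\Ac_\Pc)=\{w\otimes J\mid \Pc(w)>0,\ |J|=|w|\}.
\]
So the uniform resolver has value $\low(\Pc)$.

Now let $\Rc$ be any resolver, and let $\Pc(w)>0$. Draw $J$ uniformly at random and run $\Rc$ on $w\otimes J$. The resolver picks its $k$-th number $i_k$ before it reads $j_k$. Thus $j_k$ is independent of $i_k$ and of everything earlier, and given these, $(i_k+j_k)\bmod d_{q,a}$ is uniform. The states at even positions of the run are therefore distributed as the run of $\Pc$ on $w$, and the average of $\Rc(w\otimes J)$ over $J$ is $\Pc(w)$. For some $J$, we have $\Rc(w\otimes J)\le\Pc(w)$, and this word is in $\Lc(\Ac_\Pc)$. It follows that $\val(\Rc)\le\low(\Pc)$.

Finally, if all probabilities are $0$, $\frac12$, or $1$, then the lists have no repetitions. The runs of $\Ac_\Pc$ on $w\otimes J$ are then in bijection with the runs of $\Pc$ on $w$ that have positive probability.
\end{proof}

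\section{Comparison with explorable automata}\label{sec:expl}

By Lemma~\ref{lem:team}, explorable automata are positively resolvable. For polynomially ambiguous automata we prove the converse, in a form that preserves the value.

\begin{theorem}\label{thm:teams}
If $\Ac$ is polynomially ambiguous, then $\val(\Ac)=\sup_K\val_K(\Ac)$. In particular, the following are equivalent: $\Ac$ is positively resolvable with unrestricted resolvers; $\Ac$ is positively resolvable with finite-memory resolvers; $\Ac$ is explorable.
\end{theorem}

A team cannot simply imitate a given resolver. The resolver may move probability in amounts far below $1/K$, and these amounts can add up along a word. Instead, we bound how much a resolver branches in total, and then charge all rounding errors to this bound. For the rest of the section, fix an automaton $\Ac$ that satisfies~\eqref{U}.

\subsection{Two independent runs}

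Fix a resolver $\Rc$. Let $\mu_u$ be the distribution of its state after reading $u$. For a letter $a$, let $f_{ua}(q,r)$ be the probability that its run on $ua$ is at $q$ after $u$ and at $r$ after $ua$. The resolver does not see the future, so $\sum_r f_{ua}(q,r)=\mu_u(q)$. We measure the branching along a word $w$ by
\[
\Phi(w)=\sum_{ua\text{ a prefix of }w}\ \sum_{q\in Q}\ \sum_{r\ne r'}f_{ua}(q,r)\,f_{ua}(q,r'),
\]
where the last sum ranges over ordered pairs of states.

\begin{lemma}\label{lem:two}
For every word $w$, we have $\Phi(w)\le n$.
\end{lemma}

\begin{proof}
Draw two independent runs of $\Rc$ on $w$. Say that they \emph{separate at $q$} in a step if both are at $q$ before the step and they are at different states after it. Then $\Phi(w)$ is the expected number of separations. If the runs separated twice at the same state, their segments between these two moments would be distinct cycles on the same word. By~\eqref{U}, there are at most $n$ separations.
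\end{proof}

\subsection{Plans with boundedly many random steps}

An \emph{$a$-matrix} is a stochastic $Q\times Q$ matrix whose nonzero entries lie on $a$-transitions. A stochastic matrix is \emph{pure} if all its entries are $0$ or $1$. A \emph{plan} assigns an $a$-matrix $M_{ua}$ to each nonempty word $ua$. It is \emph{bounded} if there is a number $j$ such that every word has at most $j$ prefixes whose matrices are not pure.

A \emph{position} is a pair $(S,\mu)$ of a set $S\subseteq Q$ and a distribution $\mu$ on $Q$. Its payoff is
\[
g(S,\mu)=\begin{cases}\mu(F)&\text{if }S\cap F\neq\emptyset,\\ 1&\text{otherwise.}\end{cases}
\]
The value of a plan from $(S,\mu)$ is the infimum, over all words $w=a_1\dots a_m$ with $m\ge0$, of
\[
g\big(S\cdot w,\ \mu M_{a_1}M_{a_1a_2}\cdots M_{w}\big).
\]
Let $V(S,\mu)$ be the supremum of the values of the bounded plans from $(S,\mu)$. We have $|g(S,\mu)-g(S,\nu)|\le\|\mu-\nu\|$. By using the same plan from both positions, we also obtain
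\begin{equation}\label{eq:lip}
|V(S,\mu)-V(S,\nu)|\le\|\mu-\nu\|.
\end{equation}

We next describe how an adversary holds a plan down to $V$. Fix a position $x=(S,\mu)$ and put $N=2^nn^n$. Let $X$ be the set of positions $(S',\mu M)$ with $S'\subseteq Q$ and $M$ a pure matrix. Then $x\in X$ and $|X|\le N$. The \emph{pure $a$-successors} of $(S',\nu)\in X$ are the positions $(S'\cdot a,\nu M)$ with $M$ a pure $a$-matrix, and they lie in $X$. Call the letter $a$ \emph{safe} at $(S',\nu)$ if
\[
V(S'\cdot a,\nu M)\le V(x)\qquad\text{for every $a$-matrix $M$, pure or not.}
\]
Define
\begin{align*}
X_0&=\{y\in X\mid g(y)\le V(x)\},\\
X_{i+1}&=X_i\cup\{y\in X\mid\text{for some $a$ safe at $y$, all pure $a$-successors of $y$ are in }X_i\}.
\end{align*}

\begin{lemma}\label{lem:trap}
The position $x$ belongs to $X_N$.
\end{lemma}

\begin{proof}
Since $|X|\le N$, we have $X_N=X_{N+1}$. Let $Y=X\setminus X_N$ and suppose that $x\in Y$. Every $y=(S',\nu)\in Y$ has $g(y)>V(x)$. For each such $y$ and each letter $a$, we fix a response.
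\begin{itemize}
\item If $a$ is safe at $y$, then some pure $a$-matrix leads from $y$ to a position in $Y$. Fix one.
\item Otherwise, fix an $a$-matrix $M$ and a bounded plan whose value from $(S'\cdot a,\nu M)$ exceeds $V(x)$.
\end{itemize}
Consider the plan from $x$ that uses responses of the first kind until a letter is not safe, then uses the matrix $M$, and from there follows the plan fixed with it. Since $Y\times\Sigma$ is finite, this plan is bounded, and its value is at least the minimum of finitely many numbers greater than $V(x)$. This contradicts the definition of $V(x)$.
\end{proof}

\subsection{From resolvers to teams}

Let $x_0$ be the position formed by $\{q_0\}$ and the distribution concentrated on $q_0$.

\begin{proposition}\label{prop:plans}
We have $\val(\Ac)\le V(x_0)$.
\end{proposition}

\begin{proof}
Let $\Rc$ be a resolver of value $\lambda$, and write $x_u=(\{q_0\}\cdot u,\mu_u)$. For the empty word this is $x_0$, and $g(x_u)\ge\lambda$ for every $u$. Fix $0<\gamma<1$.

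\begin{claim}\label{claim}
There is a $\kappa>0$ such that for every word $u$, one of the following holds.
\begin{enumerate}
\item[(i)] $V(x_u)\ge\lambda-\gamma$.
\item[(ii)] Some extension $u'$ of $u$ satisfies $\Phi(u')-\Phi(u)\ge\kappa$ and $V(x_{u'})-V(x_u)\le\gamma\,(\Phi(u')-\Phi(u))$.
\end{enumerate}
\end{claim}

Assume the claim. Start from the empty word, and apply (ii) for as long as (i) fails. By Lemma~\ref{lem:two}, this stops after at most $n/\kappa$ steps, at a word $u$ with
\[
\lambda-\gamma\le V(x_u)\le V(x_0)+\gamma\,\Phi(u)\le V(x_0)+\gamma n.
\]
As $\gamma$ was arbitrary, $\lambda\le V(x_0)$. It remains to prove the claim.

\emph{Choosing a scale.}
Let $H=n^2\sum_{\ell=1}^N|\Sigma|^\ell$, and define
\[
\eta_0=1,\qquad \eta_{i+1}=\frac{\gamma\,\eta_i^2}{2Nn^2},\qquad \kappa=\eta_H^2 .
\]
These numbers do not depend on $u$. Now fix $u$. There are at most $H$ numbers $f_{uz}(q,r)$ with $1\le|z|\le N$. So for some $i\in\{0,\dots,H\}$, none of them lies in $[\eta_{i+1},\eta_i)$. Put $\eta=\eta_i$ and $\eta'=\eta_{i+1}$. Each of these numbers is either \emph{large}, that is, at least $\eta$, or \emph{small}, that is, less than $\eta'$. Note that $\eta^2\ge\kappa$ and $2Nn^2\eta'=\gamma\eta^2$.

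\emph{Following the resolver with pure matrices.}
Take the sets $X_0,\dots,X_N$ defined for $x=x_u$. For $t=0,1,\dots$, we construct a word $z$ of length $t$ and a distribution $\nu$ such that, with $S=\{q_0\}\cdot uz$,
\begin{equation}\label{eq:inv}
(S,\nu)\in X_{N-t}\qquad\text{and}\qquad\|\nu-\mu_{uz}\|\le 2tn^2\eta' .
\end{equation}
For $t=0$, we take $\nu=\mu_u$ and use Lemma~\ref{lem:trap}. Suppose that \eqref{eq:inv} holds for some $t\le N$, so that $\|\nu-\mu_{uz}\|\le\gamma\eta^2$. If $(S,\nu)\in X_0$, then
\[
\lambda\le g(x_{uz})\le g(S,\nu)+\gamma\eta^2\le V(x_u)+\gamma,
\]
and (i) holds. Otherwise $t<N$, and there is a letter $a$ that is safe at $(S,\nu)$ and whose pure successors all lie in $X_{N-t-1}$. Write $f=f_{uza}$. Let $M$ be an $a$-matrix with $\mu_{uz}(q)M(q,r)=f(q,r)$ for all $q$ and $r$, so that $\mu_{uza}=\mu_{uz}M$. There are two cases.

Suppose first that some row of $f$ has two large entries. Then $\Phi(uza)-\Phi(u)\ge\eta^2$. By~\eqref{eq:lip} and the safety of $a$,
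\[
V(x_{uza})\le V(S\cdot a,\nu M)+\|\nu-\mu_{uz}\|\le V(x_u)+\gamma\eta^2 .
\]
So (ii) holds with $u'=uza$.

Suppose instead that each row of $f$ has at most one large entry. Let $M'$ be a pure $a$-matrix that sends each state $q$ to an $a$-successor $r$ maximising $f(q,r)$. All other entries of $f$ are small, so $\|\mu_{uz}M'-\mu_{uz}M\|\le2n^2\eta'$. Thus $za$ and $\nu M'$ satisfy \eqref{eq:inv} for $t+1$.

The construction stops at $t=N$ at the latest, and it can only stop with (i) or (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:teams}]
By Lemma~\ref{lem:team} and Proposition~\ref{prop:plans}, it suffices to show that $V(x_0)\le\sup_K\val_K(\Ac)$. Take a plan of value $v$ from $x_0$ with at most $j$ matrices that are not pure along each word. A $K$-team follows it by rounding. If $c$ members are at $q$ and the next matrix is $M$, then $\lfloor cM(q,r)\rfloor$ or $\lceil cM(q,r)\rceil$ of them move to $r$, where the roundings are chosen to sum to $c$.

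Compare the empirical distribution of the team with the distribution of the plan. A pure matrix does not increase their distance, and any other matrix increases it by at most $n^2/K$. Hence $\val_K(\Ac)\ge v-jn^2/K$, which tends to $v$ as $K$ grows. The equivalences now follow from Lemma~\ref{lem:team}.
\end{proof}

\section{Complexity of recognition}\label{sec:complexity}

We now turn to the decision problems. The first theorem answers the question of Paul et al.

\begin{theorem}\label{thm:general}
The following hold already for automata over two letters.
\begin{enumerate}
\item For every fixed $0<\varepsilon<1$, no algorithm separates the automata whose uniform resolver has value at least $1-\varepsilon$ from the automata $\Ac$ with $\val(\Ac)=0$.
\item Positive resolvability is $\Sigma^0_2$-complete for each of the three classes of resolvers.
\end{enumerate}
\end{theorem}

The gap in the first item cannot be widened to $\varepsilon=0$. Any pure resolver that stays within the support of a resolver of value $1$ also has value $1$, and $\val_1(\Ac)$ is computable.

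\begin{theorem}\label{thm:poly}
The following hold for polynomially ambiguous automata.
\begin{enumerate}
\item Positive resolvability with finite-memory or with unrestricted resolvers is in $\EXPTIME$, and is $\PSPACE$-hard.
\item Given $\Ac$ and a rational $\varepsilon>0$, one can compute $\val(\Ac)$ up to an error of $\varepsilon$.
\item Positive resolvability with memoryless resolvers is $\PSPACE$-complete.
\item For each of the three classes, it is undecidable whether some resolver has value at least $\frac12$.
\end{enumerate}
\end{theorem}

\subsection{Automata of unrestricted ambiguity}

We use two constructions on probabilistic automata. The first is a variant of the encoding of Hilbert's tenth problem used by Bell~\cite{Bel22}, and the second is essentially that of Gimbert and Oualhadj~\cite{GO10}. Appendix~\ref{app:complexity} proves both in the form that we need.

\begin{lemma}\label{lem:hilbert}
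From $p\in\mathbb{Z}[x_1,\dots,x_m]$, one can compute a probabilistic automaton $\Bc_p$ that uses only the probabilities $0$, $\frac12$, and $1$, has polynomially many runs of positive probability on each word, and satisfies $\Bc_p(w)>0$ for all $w$. Moreover, $\low(\Bc_p)\ge\frac12$ if and only if $p$ has no root in $\mathbb{N}^m$.
\end{lemma}

\begin{lemma}\label{lem:amplify}
From $h\ge1$ and a probabilistic automaton $\Bc$ with $\Bc(w)>0$ for all $w$, one can compute a probabilistic automaton $\Cc$ such that $\low(\Cc)\ge1-2^{-h}$ if $\low(\Bc)\ge\frac12$, and $\low(\Cc)=0$ otherwise.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For the first item, choose $h$ with $2^{-h}\le\varepsilon$. Given a polynomial $p$, apply Lemma~\ref{lem:hilbert}, Lemma~\ref{lem:amplify}, and Theorem~\ref{thm:lottery} in turn, and call the result $\Ac_p$. If $p$ has no root in $\mathbb{N}^m$, then the uniform resolver of $\Ac_p$ has value at least $1-\varepsilon$. Otherwise, $\val(\Ac_p)=0$. The existence of a root is undecidable~\cite{Mat93}.

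For the second item, the upper bound is in Lemma~\ref{lem:compact}. Chadha, Sistla, and Viswanathan~\cite{CSV13} showed that it is $\Sigma^0_2$-hard to decide whether $1$ is an isolated cut-point of a given probabilistic automaton $\Pc$, that is, whether $\sup_w\Pc(w)<1$. Let $\$$ be a new letter. On a word $w\$^k$ with $k\ge1$, let $\Pc'$ run $\Pc$ on $w$ and then toss $k$ fair coins. It accepts if $\Pc$ rejects or all coins show heads, and it rejects words of any other form. Then $\Pc'(w\$^k)=1-(1-2^{-k})\Pc(w)>0$, so $\low(\Pc')=1-\sup_w\Pc(w)$. By Theorem~\ref{thm:lottery}, for each of the three classes, $\Ac_{\Pc'}$ is positively resolvable if and only if $\sup_w\Pc(w)<1$.

To reduce the alphabet to two letters, encode the letters by binary blocks of equal length. The automaton stores a block in nonfinal states and takes the original transition on its last bit. Unused blocks lead to the sink. This preserves $\val$ and the value of the uniform resolver.
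\end{proof}

It follows that Theorem~\ref{thm:teams} fails without the assumption on ambiguity.

\begin{corollary}
For every $0<\varepsilon<1$, there is an automaton that is not explorable and whose uniform resolver has value at least $1-\varepsilon$.
\end{corollary}

\begin{proof}
Otherwise, $p$ would have no root exactly when $\val_K(\Ac_p)>0$ for some $K$. By Lemma~\ref{lem:team}, the polynomials without a root would be recursively enumerable. So are those with a root, and Hilbert's tenth problem would be decidable.
\end{proof}

\subsection{Polynomially ambiguous automata}

We prove the four items of Theorem~\ref{thm:poly}, leaving all lower bounds to the end.

\paragraph*{Resolvers with memory}
By Theorem~\ref{thm:teams}, it suffices to decide whether $\val(\Ac)>0$, or equivalently whether $\Ac$ is explorable. Explorability is known to be in $\EXPTIME$~\cite{HK23}. In our case, the following simple game decides it.

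The positions are pairs $(S,T)$ of sets of states, starting from $(\{q_0\},\{q_0\})$. In each round, Adam picks a letter $a$. Eve either picks a pure $a$-matrix and moves to $(S\cdot a,T')$, where $T'$ is the image of $T$ under that matrix, or she \emph{splits} and moves to $(S\cdot a,T\cdot a)$. She wins if she splits finitely often and never visits a position with $S\cap F\ne\emptyset=T\cap F$. This is a coB\"uchi game of exponential size. It can thus be solved in exponential time, and the winner has a positional strategy.

If $\val(\Ac)>0$, then Proposition~\ref{prop:plans} gives a bounded plan of positive value. Eve copies its pure matrices and splits at the others. The set $T$ always contains the support of the distribution of the plan, so she wins.

Conversely, take a positional winning strategy of Eve. It never splits twice from the same position in one play, since Adam could repeat the letters in between forever. So it splits at most $4^n$ times. Consider the resolver that follows its pure matrices, and chooses uniformly at each split. Every state of the current set $T$ then has probability at least $n^{-4^n}$, and so $\val(\Ac)\ge n^{-4^n}$. This proves the upper bound in item~1.

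For item~2, search in parallel for a number $K$ and a rational $\lambda$ with $\val(\Ac)<\lambda\le\val_K(\Ac)+\varepsilon$. The search is effective by Lemmas~\ref{lem:team} and~\ref{lem:compact}, and it ends by Theorem~\ref{thm:teams}. Then $\val_K(\Ac)$ is within $\varepsilon$ of $\val(\Ac)$.

\paragraph*{Memoryless resolvers}
The \emph{support} of a memoryless resolver is the subautomaton formed by its transitions of positive probability. A step of a run is a \emph{choice} if the support has at least two transitions from the current state on the current letter. The next lemma bounds the number of choices independently of the word. Daviaud et al.~\cite{DJL18} use a tail bound of the same kind for polynomially ambiguous probabilistic automata.

\begin{lemma}\label{lem:choices}
Let $\Ac$ satisfy~\eqref{U}, and let $\Rc$ be a memoryless resolver whose least positive probability is $\theta$. On every word, the expected number of choices made by $\Rc$ is at most $2n^3/\theta$.
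\end{lemma}

\begin{proof}
Fix the word and a strongly connected component $C$ of $\Ac$. Condition on the time and the state $q$ at which the run enters $C$. At any later time, at most $n$ continuations have stayed in $C$. Indeed, two continuations that end in the same state could be extended to distinct cycles at $q$ on the same word. Consider the multiset of the probabilities of these continuations, and let $\Psi$ be the sum of $\min(x,y)$ over all unordered pairs of its elements. Initially $\Psi=0$, and $\Psi\le n$ after each letter.

We process a letter in two stages. First, we replace the elements $x$, one at a time, by the positive probabilities $x_1,\dots,x_k$ of their one-step extensions. Since $\sum_i\min(x_i,y)\ge\min(x,y)$ for every $y$, this does not decrease $\Psi$. If the step is a choice, then $\Psi$ grows by at least $\min(x_1,x_2)\ge\theta x$. Second, we delete the extensions that have left $C$. There are at most $n^2$ elements at this stage, so deleting $x$ decreases $\Psi$ by at most $n^2x$.

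Over the whole word, the deleted probabilities sum to at most $1$. If $E$ is the conditional expected number of choices made at states of $C$, then $\theta E-n^2\le n$, and so $E\le2n^2/\theta$. There are at most $n$ components.
\end{proof}

Thus a memoryless resolver $\Rc$ has positive value if and only if, for some $k$, every word of $\Lc(\Ac)$ has an accepting run in the support of $\Rc$ with at most $k$ choices. Indeed, such a run has probability at least $\theta^k$. Conversely, if $\Rc(w)\ge\lambda>0$, then by Lemma~\ref{lem:choices} some accepting run on $w$ in the support has at most $2n^3/(\theta\lambda)$ choices.

This condition depends only on the support. We enumerate the possible supports $\Bc$, test whether $\Lc(\Bc)=\Lc(\Ac)$, and give cost $1$ to the choices and cost $0$ to the other transitions. It remains to decide whether the least cost of an accepting run is bounded over all accepted words. This is the limitedness problem for distance automata, which is decidable~\cite{Has82} in polynomial space~\cite{LP04}. This proves the upper bound in item~3.

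\paragraph*{Lower bounds}
It is $\PSPACE$-hard to decide whether deterministic automata $\Dc_1,\dots,\Dc_k$ over $\Gamma$ together accept every word~\cite{Koz77}. Take new letters $\#$, $a$, and $b$. Build an automaton that reads an initial $\#$ and picks one of $k+1$ branches. Branch $i\ge1$ deterministically recognises $\Lc(\Dc_i)\#a^+b$. Branch $0$ skips a word of $\Gamma^*\#$ and continues as in Figure~\ref{fig:examples}(a). Each word has at most $k+1$ accepting runs.

If every word is accepted by some $\Dc_i$, then the uniform resolver has value at least $1/(k+1)$. If $w$ is accepted by none, then only branch $0$ accepts the words $\#w\#a^mb$, and every resolver has value $0$. This proves hardness in items~1 and~3.

For item~4, apply Theorem~\ref{thm:lottery} to the automaton $\Bc_p$ of Lemma~\ref{lem:hilbert}. The result is polynomially ambiguous. Its uniform resolver has value at least $\frac12$ if $p$ has no root, and every resolver has value less than $\frac12$ otherwise. This completes the proof of Theorem~\ref{thm:poly}.

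\section{Discussion}

Positive resolvability and explorability are close relatives. Hazard and Kuperberg~\cite{HK23} decide explorability through the population control problem of Bertrand, Dewaskar, Genest, Gimbert, and Godbole~\cite{BDG19}, where a finite population of tokens moves through an automaton. A resolver can be seen as moving an infinitely divisible population. Our results show that divisibility makes no difference to the value for polynomially ambiguous automata, while in general it turns a decidable problem into an undecidable one.

For resolvers with memory, we have not closed the gap between $\PSPACE$ and $\EXPTIME$.

\begin{question}
Is positive resolvability of polynomially ambiguous automata with unrestricted resolvers in $\PSPACE$?
\end{question}

Theorem~\ref{thm:teams} does not extend to infinite words. Consider the coB\"uchi automaton with initial state $p$, loops on $a$ and $b$ at $p$ and at $f$, and transitions $p\xrightarrow{a}q\xrightarrow{a}f$. The letter $b$ leads from $q$ to a sink, and every transition except the $a$-loop at $f$ is rejecting. This automaton satisfies~\eqref{U} and accepts the words with finitely many $b$'s. The resolver that, after $j$ letters $b$, moves from $p$ to $q$ with probability $\varepsilon2^{-j-1}$ succeeds on each such word with probability at least $1-\varepsilon$. Yet every finite team fails on the word that continues with $b$ exactly when some member is at $q$. This resolver uses infinite memory, which the definition in~\cite{HPT25} excludes.

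\begin{question}
For parity automata that satisfy~\eqref{U}, is it decidable whether some finite-memory resolver succeeds with a probability bounded away from zero?
\end{question}

\appendix

\section{Appendix for Section~\ref{sec:prelims}}\label{app:prelims}

\begin{proof}[Proof of Lemma~\ref{lem:team}]
For $c\le K$, consider the safety game on $2^Q\times Q^K$ that starts from $(\{q_0\},q_0,\dots,q_0)$. Adam picks a letter $a$, the set $S$ becomes $S\cdot a$, and Eve moves each of the $K$ tokens along an $a$-transition. Whenever $S$ meets $F$, at least $c$ tokens must be in $F$. Eve wins exactly when $\val_K(\Ac)\ge c/K$. The game is finite, so $\val_K(\Ac)$ is computable, and it is attained by a positional strategy.

Given such a strategy, let a resolver keep the position of the game in its memory. From a state $q$, it moves to $r$ with probability equal to the proportion of the tokens at $q$ that move to $r$. If no token is at $q$, it moves arbitrarily. By induction on the word, its state is distributed as the state of a uniformly chosen token. Its value is therefore $\val_K(\Ac)$.
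\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
Consider either the set of all resolvers, or the set of resolvers that use one fixed memory machine. This set is a product of at most countably many finite-dimensional simplices, so it is compact. Each $\Rc(w)$ is a polynomial in finitely many of the coordinates.

For a rational $\lambda$, let $Z_m(\lambda)$ consist of the resolvers in this set with $\Rc(w)\ge\lambda$ for all $w\in\Lc(\Ac)$ of length at most $m$. These sets are closed and decrease with $m$. By compactness, some resolver in the set has value at least $\lambda$ if and only if every $Z_m(\lambda)$ is nonempty. Emptiness of $Z_m(\lambda)$ is decidable, as it is a statement in the first-order theory of the reals~\cite{Tar51}.

For the set of all resolvers, it follows that $\val(\Ac)<\lambda$ if and only if $Z_m(\lambda')$ is empty for some $m$ and some rational $\lambda'<\lambda$. This is a recursively enumerable condition. Positive resolvability says that for some rational $\lambda>0$, and some memory machine where applicable, all $Z_m(\lambda)$ are nonempty. This is a $\Sigma^0_2$ condition.
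\end{proof}

\section{Appendix for Section~\ref{sec:complexity}}\label{app:complexity}

\begin{proof}[Proof of Lemma~\ref{lem:hilbert}]
Each power $x^k$ is an integer combination of the binomials $\binom{x}{d}$. Repeating terms as needed, we can therefore write
\[
p(x)^2-1=\sum_{\ell=1}^{e}s_\ell\prod_{i=1}^m\binom{x_i}{d_{\ell,i}},\qquad s_\ell\in\{+1,-1\}.
\]
Let $e_+$ and $e_-$ count the two signs, and choose $r\ge2$ with $2^{r-1}\ge e$. Encode $x\in\mathbb{N}^m$ by the word $w_x=c^ra^{x_1}b\cdots a^{x_m}b$, and put $|x|=\sum_ix_i$.

The $\ell$-th \emph{test} tosses a fair coin on each $a$ and counts the heads in the current block. It enters a failure sink as soon as the count in block $i$ exceeds $d_{\ell,i}$, or if that block ends with a smaller count. It succeeds on $w_x$ with probability $2^{-|x|}\prod_i\binom{x_i}{d_{\ell,i}}$.

While reading $c^r$, the automaton $\Bc_p$ tosses $r$ fair coins to select one of $2^r$ components. There is one component for each $\ell$. It runs the $\ell$-th test, and accepts on success if $s_\ell=+1$ and on failure if $s_\ell=-1$. Of the other components, $2^{r-1}-e_-$ always accept and $2^{r-1}-e_+$ always reject. Hence
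\[
\Bc_p(w_x)=\tfrac12+2^{-r-|x|}\big(p(x)^2-1\big).
\]
This is at least $\frac14$, and it is less than $\frac12$ exactly when $p(x)=0$.

In parallel, $\Bc_p$ runs the minimal deterministic automaton for $c^r(a^*b)^m$, and it accepts every word outside this language with probability $1$. All probabilities are $0$, $\frac12$, or $1$. No run returns to a state that it has left. A run is thus determined by boundedly many state changes and their times, so there are polynomially many runs on each word.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:amplify}]
We first treat $h=1$. Let $\#$ and $\$$ be new letters. A \emph{round} is a word $w_1\#\cdots w_k\#\$$, where $k\ge1$ and the $w_i$ are inputs of $\Bc$. The automaton $\Cc$ rejects every word that is not a nonempty sequence of rounds. It runs $\Bc$ afresh on each $w_i$. A round is \emph{positive} if all its runs accept, and \emph{negative} if all of them reject. On the first letter, $\Cc$ also tosses an independent fair coin. On heads, it accepts if some round is positive. On tails, it accepts if no round is negative. Finitely many states suffice for this.

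Let $x_j$ and $y_j$ be the probabilities that the $j$-th round is positive and negative, respectively. The probability of acceptance is
\[
\frac12\Big(1-\prod_j(1-x_j)\Big)+\frac12\prod_j(1-y_j).
\]
If $\low(\Bc)\ge\frac12$, then $\Bc(w)\ge\frac12$ for all $w$. So $x_j\ge y_j$ for all $j$, and this probability is at least $\frac12$.

Otherwise, there is a word $w$ with $0<\beta=\Bc(w)<\frac12$. On $2^k$ rounds of $k$ copies of $w$ each, the probability of acceptance is positive and at most
\[
\tfrac12(2\beta)^k+\tfrac12\exp\!\big(-(2-2\beta)^k\big),
\]
which tends to $0$ as $k$ grows. So $\low(\Cc)=0$.

For general $h$, run $h$ independent copies of this automaton and accept if one of them does. This turns an acceptance probability $x$ into $1-(1-x)^h$, which gives both statements.
\end{proof}

\end{document}
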